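\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\F}{\mathbb{F}}

\title{Equivariant Lefschetz Elements and Adin's Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Adin proved a lower bound for the $g$-numbers $g_1,\ldots,g_{d/2}$
of a rational simplicial polytope of dimension $d=m(p-1)$ with a
fixed-point-free symmetry of odd prime order $p$.
We study the problem of extending it to spheres, where convexity is not available.
For mod $2$ homology spheres in which no two vertices of one orbit are adjacent,
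we prove Adin's inequalities except possibly for the last $\lceil m/2\rceil-1$ of them.
They follow from a criterion for the existence of an equivariant Lefschetz element,
which depends only on the characters of the linear parameters.
For the same spheres the criterion gives an equivariant weak Lefschetz theorem
in all degrees when $d+1\equiv 0,\pm1 \pmod p$, hence in every dimension when $p=3$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the face numbers of simplicial spheres with a symmetry of odd order.

\subsection{Adin's lower bound}
Let $\Delta$ be a simplicial complex of dimension $d-1$. Its $h$-numbers and $g$-numbers are defined by
$$
h(t)=\sum_i h_it^i=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|},
\qquad g_i=h_i-h_{i-1}~.
$$
For the boundary of a simplicial polytope, the hard Lefschetz theorem gives
$g_i\geq 0$ for $i\leq d/2$ \cite{Stanley80}. A symmetry forces more.
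Suppose that the polytope is rational and carries a fixed-point-free rational linear action
of the cyclic group of prime order $p$. Then $d=m(p-1)$ for an integer $m$, and
\begin{equation}\label{eq:Adin}
g_i\ \geq\ [t^i]\,(1-t)(1+t+\cdots+t^{p-1})^m \qquad (i\leq d/2)~.
\end{equation}
This is due to Stanley \cite{Stanley87} for $p=2$ and to Adin \cite{Adin} in general.
Their proofs decompose the primitive cohomology of the toric variety into isotypic parts.

The inequality $g_i\geq 0$ now holds for all mod $2$ homology spheres,
by the work of Adiprasito, Papadakis and Petrotou \cite{Adiprasito, PP, APP}; see also \cite{KaruXiao}.
It is natural to ask whether \eqref{eq:Adin} extends to spheres as well.
The difficulty is that the Lefschetz theorem for spheres requires generic linear parameters,
and their span is not preserved by the group.
For $p=2$ and $i=2$, the inequality was proved by Cruickshank, Jackson and Tanigawa \cite{CJT},
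and the case of equality was settled by Shi and Wang \cite{ShiWang}.
For odd $p$ we know of no extension of \eqref{eq:Adin} to spheres in the literature.

\subsection{An equivariant Lefschetz element}
We say that a simplicial action of a finite group $G$ on $\Delta$ is {\it free and proper}
if, for every vertex $v$ and every $\gamma\in G\setminus\{1\}$,
the vertices $v$ and $\gamma v$ are distinct and not adjacent (cf. \cite{Stembridge}).
For an involution this only says that no nonempty face is fixed.
For larger groups it is a restriction. Any free action satisfies it after one barycentric subdivision.

Let $G$ be abelian of odd order. Given characters $\chi_0,\ldots,\chi_d$ of $G$,
we take linear forms $\theta_0,\ldots,\theta_d$ in the face ring which are generic
among the eigenvectors with these characters.
Our main result, Theorem \ref{thm:Lefschetz}, says that $\theta_0$ is injective from degree $i-1$ to degree $i$
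modulo $\theta_1,\ldots,\theta_d$, provided that any $i$ characters
can be written as the products of $i$ disjoint pairs taken from $\chi_0,\ldots,\chi_d$.
For a group of prime order, this condition can be verified by Alon's polynomial method
(\S\ref{sec:complete}). One consequence is the following.

\begin{theorem}\label{thm:all-degrees}
Let $p$ be an odd prime and let $\Delta$ be a homology $(d-1)$-sphere
with a free and proper action of $G=\mathbb{Z}/p$.
Assume that $d+1\equiv 0,\pm1\pmod p$, which always holds for $p=3$.
Then there are a linear system of parameters $\Theta$ of $\mathbb{C}[\Delta]$ with $G$-stable span
and a $G$-invariant linear form $\ell$ such that, for $A=\mathbb{C}[\Delta]/(\Theta)$,
the map $\ell:A^{i-1}\to A^i$ is injective for $i\leq d/2$ and surjective for $i>d/2$.
\end{theorem}

The proof rests on the anisotropy method of Papadakis and Petrotou \cite{PP}.
Oba \cite{Oba} applied this method to the non-generic parameters adapted to a coloring of the vertices.
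In our setting all the vertices of an orbit share the same indeterminates,
so that one cannot isolate a single face by extracting a coefficient.
We isolate Fourier coefficients along the orbits instead.

\subsection{Lower bounds from Lefschetz elements}
Different choices of the characters give different inequalities.
The characters which occur in Adin's polytopes give the next result.

\begin{theorem}\label{thm:Adin}
Let $p$ be an odd prime, let $d=m(p-1)$, and let $\Delta$ be a homology $(d-1)$-sphere
with a free and proper action of $\mathbb{Z}/p$.
Then \eqref{eq:Adin} holds for
$$
1\leq i\leq \frac d2-\Big\lceil \frac m2\Big\rceil+1~.
$$
\end{theorem}

This range contains at least the proportion $1-\frac{1}{p-1}$ of all the degrees.
Another choice gives a bound which needs no assumption on $d$ modulo $p-1$ and can reach the middle degree.

\begin{theorem}\label{thm:second}
Let $p$ be an odd prime and let $\Delta$ be a homology $(d-1)$-sphere
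with a free and proper action of $\mathbb{Z}/p$.
If $i$ and $e$ are integers with $1\leq i\leq ep\leq d/2$, then
$$
g_i\ \geq\ [t^i]\,(1+t^p)^{2e}(1+t)^{d+1-2ep}~.
$$
In particular $g_{d/2}\geq\binom{2e}{e}$ if $d=2ep$.
\end{theorem}

Theorem \ref{thm:Adin} falls short of a full extension of Adin's theorem in two respects.
The action is assumed to be proper, and the last $\lceil m/2\rceil-1$ degrees are not covered.
We explain in \S\ref{sec:remarks} why the method stops there.

\subsection{Conventions}
(1) A homology $(d-1)$-sphere means a finite simplicial complex of dimension $d-1\geq 0$
in which the link of every face $\sigma$, the empty face included,
has the $\F_2$-homology of a sphere of dimension $d-1-|\sigma|$.
Every triangulation of $S^{d-1}$ is an example.
\\
(2) The symbol $[t^i]\,f$ denotes the coefficient of $t^i$ in $f$,
and $A^i$ denotes the part of degree $i$ of a graded ring $A$.

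\section{Face ring in characteristic two}\label{sec:face-ring}
In this section, $\Delta$ is a homology $(d-1)$-sphere with vertex set $V$
and $K$ is a field of characteristic $2$. The results of this section are known.

\subsection{Artinian reduction}\label{sec:reduction}
The face ring $K[\Delta]$ is the quotient of $K[x]=K[x_v\mid v\in V]$ by the monomials
whose support is not a face. We write $x_\sigma=\prod_{v\in\sigma}x_v$. Linear forms
$$
\theta_r=\sum_{v\in V}c_{r,v}\,x_v\qquad (1\leq r\leq d)
$$
constitute a linear system of parameters (l.s.o.p.) if and only if
the matrix $c_F=(c_{r,v})_{1\leq r\leq d,\,v\in F}$ is invertible for every facet $F$.
Assume that they do, and put $A=K[\Delta]/(\theta_1,\ldots,\theta_d)$.
We use the following facts; see \cite[Ch.\,II, \S5 and Ch.\,III, \S2]{StanleyBook}.
\begin{itemize}
\item[(A1)] The sequence $\theta_1,\ldots,\theta_d$ is regular, and $\dim A^j=h_j$.
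\item[(A2)] $A^j$ is spanned by the monomials $x_\sigma$ with $\sigma\in\Delta$ and $|\sigma|=j$.
\item[(A3)] $\dim A^d=1$, and the product $A^j\times A^{d-j}\to A^d$ is a perfect pairing.
\end{itemize}
They also hold over $\mathbb{C}$, because by the universal coefficient theorem
the links of $\Delta$ have the rational homology of spheres too.

By (A2) and (A3), there is a facet $F$ such that $x_F$ spans $A^d$.
We fix one, and define the isomorphism $\Vol:A^d\to K$ by
$\Vol(x_F)=1/\det c_F$.

\subsection{The Parseval--Rayleigh identity}
For a monomial $\mu$ in $K[x]$, we put $\sqrt{\mu}=\nu$ if $\mu$ is the square of a monomial $\nu$,
and $\sqrt\mu=0$ otherwise.
For $I=(v_1,\ldots,v_d)\in V^d$, let
$x_I=x_{v_1}\cdots x_{v_d}$ and $c_I=c_{1,v_1}\cdots c_{d,v_d}$.

The next lemma is a form of the differential identities of
Papadakis--Petrotou \cite{PP} and Karu--Xiao \cite{KaruXiao}.
It is called the Parseval--Rayleigh identity; see \cite{AKOPP, AH}.
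We include a proof, since it matters here that the parameters need not be generic.

\begin{lemma}\label{lem:PR}
Let $u\in A^j$ and let $\mu$ be a monomial of degree $d-2j$. Then
\begin{equation}\label{eq:PR}
\Vol(\mu u^2)=\sum_{I\in V^d}c_I\,\Vol\big(u\sqrt{\mu x_I}\,\big)^2~.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi$ be the $K$-linear functional on the polynomials of degree $d$
which takes a monomial $\mu$ to $\sum_Ic_I\Vol(\sqrt{\mu x_I})^2$.
We first show that $\Phi=\Vol$.

If $\sqrt{\mu x_I}\neq0$, its support contains that of $\mu$.
Hence $\Phi$ kills the monomials whose support is not a face.
Next let $\mu'$ be a monomial of degree $d-1$. Write $I=(w,J)$ with $J=(v_2,\ldots,v_d)$,
and let $c_J$, $x_J$ be the corresponding products over $2\leq r\leq d$. Then
$$
\Phi(\theta_1\mu')=\sum_Jc_J\sum_{v,w\in V}c_{1,v}\,c_{1,w}\,
\Vol\big(\sqrt{\mu'x_vx_wx_J}\,\big)^2~.
$$
The terms with $v\neq w$ cancel in pairs. The terms with $v=w$ add up to
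$\sum_Jc_J\Vol(\theta_1\sqrt{\mu'x_J})^2=0$.
The same holds for each $\theta_r$, so $\Phi$ factors through $A^d$.
Finally, $x_Fx_I$ is a square exactly when $I$ is an ordering of $F$.
Since the permanent equals the determinant in characteristic $2$, we get
$\Phi(x_F)=\det c_F\cdot\Vol(x_F)^2=\Vol(x_F)$. Thus $\Phi=\Vol$.

Now represent $u$ as $\sum_\nu\lambda_\nu\nu$ with monomials $\nu$ and $\lambda_\nu\in K$.
Then $\mu u^2=\sum_\nu\lambda_\nu^2\,\mu\nu^2$ and $\sqrt{\mu\nu^2x_I}=\nu\sqrt{\mu x_I}$.
Applying $\Phi$ gives eq.\eqref{eq:PR}.
\end{proof}

\section{Equivariant Lefschetz element}\label{sec:Lefschetz}
In this section, $G$ is a finite abelian group of odd order
which acts freely and properly on a homology $(d-1)$-sphere $\Delta$.

\subsection{Notations}\label{sec:notations}
Let $k$ be an algebraic closure of $\F_2$ and let $\widehat G=\mathrm{Hom}(G,k^\times)$.
Choose a set $O\subset V$ of representatives of the orbits.
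Every vertex is uniquely written as $\gamma o$ with $\gamma\in G$ and $o\in O$,
and a face meets each orbit in at most one vertex.
We put
$$
\xi_{\chi,o}=\sum_{\gamma\in G}\chi(\gamma)\,x_{\gamma o}\ \in k[x]
\qquad(\chi\in\widehat G,~o\in O)~.
$$
As $|G|$ is odd, the $\xi_{\chi,o}$ with $o$ fixed form a basis of the span of the $x_{\gamma o}$.
We say that an element $f$ of a $G$-module has {\it weight} $\chi$
if $\gamma f=\chi(\gamma)^{-1}f$ for all $\gamma\in G$. Then $\xi_{\chi,o}$ has weight $\chi$.

Fix $\chi_0,\ldots,\chi_d\in\widehat G$, with repetitions allowed.
Let $K$ be the field of rational functions over $k$ in indeterminates
$a_{r,o}$ ($0\leq r\leq d$, $o\in O$), on which $G$ acts trivially. Define
\begin{equation}\label{eq:theta}
\theta_r=\sum_{o\in O}a_{r,o}\,\xi_{\chi_r,o}\qquad(0\leq r\leq d)~.
\end{equation}
Thus $\theta_r$ has weight $\chi_r$, and its coefficients are $c_{r,\gamma o}=\chi_r(\gamma)a_{r,o}$.

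\begin{lemma}\label{lem:lsop}
The forms $\theta_1,\ldots,\theta_d$ are an l.s.o.p.\ of $K[\Delta]$.
\end{lemma}
\begin{proof}
The vertices of a facet $F$ lie in distinct orbits.
So the entries of $c_F$ are nonzero constant multiples of $d^2$ distinct indeterminates,
and $\det c_F\neq0$.
\end{proof}

We put $A=K[\Delta]/(\theta_1,\ldots,\theta_d)$.

\subsection{A criterion for injectivity}

\begin{definition}
A finite sequence $(\chi_r)$ in $\widehat G$ is {\it $i$-complete} if,
for any $\psi_1,\ldots,\psi_i\in\widehat G$, there are $2i$ distinct indices
$r_1,s_1,\ldots,r_i,s_i$ such that
$$
\chi_{r_j}\chi_{s_j}=\psi_j\qquad(1\leq j\leq i)~.
$$
\end{definition}

An $i$-complete sequence has at least $2i$ terms. It is $j$-complete for all $j\leq i$,
and it stays $i$-complete when terms are added.

\begin{theorem}\label{thm:Lefschetz}
If $i\geq1$ and $(\chi_0,\ldots,\chi_d)$ is $i$-complete, then $\theta_0:A^{i-1}\to A^i$ is injective.
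\end{theorem}

Since $k$ is perfect, the square root extends from monomials to an additive map $k[x]\to k[x]$
by $\sqrt{c\mu}=c^{1/2}\sqrt\mu$ ($c\in k$).
We have $\sqrt{PQ}=\sqrt P\sqrt Q$ if $P$ and $Q$ involve disjoint sets of variables.
Moreover
\begin{equation}\label{eq:root}
\sqrt{\xi_{\alpha,o}\,\xi_{\beta,o}}=\xi_{\psi,o}\qquad\text{if }\ \alpha\beta=\psi^2~,
\end{equation}
because the square monomials in $\xi_{\alpha,o}\xi_{\beta,o}$ contribute
$\sum_\gamma\psi(\gamma)^2x_{\gamma o}^2$.
For a map $f:\{0,\ldots,d\}\to O$, we write
$$
a_f=\prod_{r=0}^da_{r,f(r)}~,\qquad \xi_f=\prod_{r=0}^d\xi_{\chi_r,f(r)}~.
$$

\begin{lemma}\label{lem:vanishing}
Let $1\leq i\leq (d+1)/2$ and let $u\in A^{i-1}$ satisfy $\theta_0u=0$. Then
$$
\Vol\big(u\sqrt{w\,\xi_f}\,\big)=0
$$
for every homogeneous $w\in k[x]$ of degree $d+1-2i$ and every map $f:\{0,\ldots,d\}\to O$.
\end{lemma}
\begin{proof}
For homogeneous $Q\in k[x]$ of degree $2(d+1-i)$, put $\Psi(Q)=\Vol(u\sqrt Q)^2$.
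The map $\Psi$ is $k$-linear, and its values lie in the subfield
$K^2=k(a_{r,o}^2)$ of squares.
By Lemma \ref{lem:PR} and $k$-linearity,
$$
\Vol(Pu^2)=\sum_{I\in V^d}c_I\,\Psi(Px_I)
$$
for every homogeneous $P\in k[x]$ of degree $d+2-2i$.
We take $P=w\,\xi_{\chi_0,o}$, multiply by $a_{0,o}$ and sum over $o\in O$.
Then we substitute $c_{r,\gamma o}=\chi_r(\gamma)a_{r,o}$ and move the constants $\chi_r(\gamma)$ inside $\Psi$.
The result is
$$
0=\Vol(\theta_0wu^2)=\sum_fa_f\,\Psi(w\,\xi_f)~.
$$
The $a_f$ are distinct squarefree monomials in the indeterminates,
so they are linearly independent over $K^2$. Hence $\Psi(w\,\xi_f)=0$ for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lefschetz}]
Put $N=d+1-i$. By $i$-completeness, $i\leq N$.
Let $u\in A^{i-1}$ satisfy $\theta_0u=0$.
We claim that
\begin{equation}\label{eq:Fourier}
\Vol(u\,\xi_{\psi_1,o_1}\cdots\xi_{\psi_N,o_N})=0
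\end{equation}
for all distinct $o_1,\ldots,o_N\in O$ and all $\psi_1,\ldots,\psi_N\in\widehat G$.

Choose distinct indices $r_1,s_1,\ldots,r_i,s_i$ with $\chi_{r_j}\chi_{s_j}=\psi_j^2$.
There remain $d+1-2i=N-i$ indices, which we call $r_{i+1},\ldots,r_N$.
Define $f$ by $f(r_j)=o_j$ ($j\leq N$) and $f(s_j)=o_j$ ($j\leq i$), and let
$$
w=\prod_{j=i+1}^N\xi_{\beta_j,\,o_j}~,\qquad\text{where }\ \beta_j=\psi_j^2\chi_{r_j}^{-1}\quad(1\leq j\leq N)~.
$$
For $j\leq i$ we have $\beta_j=\chi_{s_j}$. Therefore
$$
w\,\xi_f=\prod_{j=1}^N\xi_{\chi_{r_j},o_j}\,\xi_{\beta_j,o_j}~.
$$
The $N$ quadratic factors involve disjoint sets of variables. So eq.\eqref{eq:root} gives
$\sqrt{w\,\xi_f}=\prod_j\xi_{\psi_j,o_j}$, and the claim follows from Lemma \ref{lem:vanishing}.

Let $\sigma$ be a face with $N$ vertices. They lie in distinct orbits,
so $x_\sigma$ is a linear combination of the products $\xi_{\psi_1,o_1}\cdots\xi_{\psi_N,o_N}$ in eq.\eqref{eq:Fourier}.
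Hence $\Vol(ux_\sigma)=0$. By (A2) this means $uA^N=0$, and $u=0$ by (A3).
\end{proof}

\subsection{Lifting to characteristic zero}
Let $R\subset\mathbb{C}$ be the ring generated by the $|G|$th roots of unity,
and fix a homomorphism $R\to k$. Since $|G|$ is odd,
it identifies the complex characters of $G$ with $\widehat G$.
So eq.\eqref{eq:theta} also defines linear forms with coefficients in the polynomial ring $R[a_{r,o}]$.

\begin{proposition}\label{prop:lift}
Assume that $(\chi_0,\ldots,\chi_d)$ is $i$-complete. For general complex values of the $a_{r,o}$,
the forms $\theta_1,\ldots,\theta_d$ are an l.s.o.p.\ of $\mathbb{C}[\Delta]$,
and on the quotient by them $\theta_0$ is injective from degree $j-1$ to degree $j$ for $1\leq j\leq i$.
\end{proposition}
\begin{proof}
The first assertion is proved as in Lemma \ref{lem:lsop}.
In degree $j$, the quotient of the face ring by $(\theta_0,\ldots,\theta_d)$
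is the cokernel of a matrix with entries in $R[a_{r,o}]$.
Over $K$ this cokernel has dimension $h_j-h_{j-1}$ by Theorem \ref{thm:Lefschetz}.
A minor which is nonzero in $K$ is nonzero for general complex values.
So for such values the cokernel has dimension at most $h_j-h_{j-1}$.
By (A1) over $\mathbb{C}$, this forces $\theta_0$ to be injective.
\end{proof}

\section{Complete sequences of characters}\label{sec:complete}
From now on $G=\mathbb{Z}/p$ with $p$ an odd prime.
We identify $\widehat G$ with the additive group $\F_p$,
so that completeness asks for disjoint pairs with prescribed sums.
A {\it full block} is a list of the $p$ elements of $\F_p$,
and a {\it reduced block} is a list of the $p-1$ nonzero elements.

\subsection{Pairs with prescribed sums}
We use the Combinatorial Nullstellensatz \cite{AlonCN} in the following form.
Let $P\in\F_p[y_1,\ldots,y_n]$ have degree $nq$, and assume that the coefficient of
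$(y_1\cdots y_n)^q$ in $P$ is nonzero.
Then $P$ does not vanish identically on any product $S_1\times\cdots\times S_n$ of subsets of $\F_p$
with $|S_j|>q$.
The proof of the next lemma is Alon's argument for additive Latin transversals \cite{AlonLatin},
with minor changes.

\begin{lemma}\label{lem:blocks}
{\rm (i)} Two reduced blocks form a $(p-2)$-complete sequence.\\
{\rm (ii)} A reduced block and a full block form a $(p-1)$-complete sequence.
Each pair can be chosen to have one member in each block.\\
{\rm (iii)} One full block is $\frac{p-1}{2}$-complete.
\end{lemma}
\begin{proof}
Let $b_1,\ldots,b_n\in\F_p$ be the prescribed sums, where $n=p-2$, $p-1$ or $\frac{p-1}2$ respectively.
Put $z_j=b_j-y_j$.
Expanding the Vandermonde determinant, we see that the coefficient of $(y_1\cdots y_n)^{n-1}$ in
$\prod_{j<l}(y_j-y_l)^2$ is $\pm n!$. It is nonzero since $n<p$.

For (i) and (ii), we take $P=\prod_{j<l}(y_j-y_l)(z_j-z_l)$ and $q=n-1$.
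We let $S_j=\F_p\setminus\{0,b_j\}$ in (i) and $S_j=\F_p\setminus\{0\}$ in (ii).
In both cases $|S_j|\geq n$, so there are $y_j\in S_j$ with $P\neq0$.
The $y_j$ are distinct and nonzero. The $z_j$ are distinct, and in (i) they are also nonzero.

For (iii), we take
$$
P=\prod_{j<l}(y_j-y_l)(z_j-z_l)(y_j-z_l)(z_j-y_l)~.
$$
Its part of top degree is $\pm\prod_{j<l}(y_j^2-y_l^2)^2$, so we can take $q=2n-2=p-3$.
The set $S_j=\F_p\setminus\{b_j/2\}$ has $p-1$ elements.
Hence there are $y_j\in S_j$ with $P\neq0$, and then $y_1,z_1,\ldots,y_n,z_n$ are all distinct.
\end{proof}

\subsection{Two families of sequences}
The first family consists of the characters which occur for Adin's polytopes.

\begin{lemma}\label{lem:Adin-sequence}
Let $d=m(p-1)$. The sequence of length $d+1$ which consists of one full block and $m-1$ reduced blocks is
$\big(\frac d2-\lceil\frac m2\rceil+1\big)$-complete.
\end{lemma}
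\begin{proof}
The concatenation of an $i$-complete and a $j$-complete sequence is $(i+j)$-complete.
If $m$ is odd, we use Lemma \ref{lem:blocks} (i) $\frac{m-1}2$ times and (iii) once. This gives
$$
\frac{m-1}2(p-2)+\frac{p-1}2=\frac d2-\frac{m+1}2+1
$$
pairs. If $m$ is even, we use (i) $\frac m2-1$ times and (ii) once. This gives
$$
\Big(\frac m2-1\Big)(p-2)+p-1=\frac d2-\frac m2+1
$$
pairs.
\end{proof}

In the second family only one term is left unpaired.

\begin{lemma}\label{lem:extension}
Suppose that a sequence of length $2n+1$ is $n$-complete.
Then the sequence obtained by adding two full blocks is $(n+p)$-complete.
\end{lemma}
\begin{proof}
We realize $n$ of the prescribed sums in the given sequence. Let $s\in\F_p$ be its unused term,
and let $b_1,\ldots,b_p$ be the other prescribed sums.
By Lemma \ref{lem:blocks} (ii), we can write $b_j=y_j+z_j$ for $j\leq p-1$,
where the $y_j$ are distinct and nonzero and the $z_j$ are distinct.
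Put $c=b_p-s$. For $j\leq p-1$, we pair $y_j+c$ in the first new block with $z_j-c$ in the second.
The term $c$ of the first new block is still unused, and we pair it with $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all-degrees}]
The group permutes the nonempty faces freely.
So $p$ divides the Euler characteristic $1+(-1)^{d-1}$, and $d$ is even.
The hypothesis then says that $d+1$ is congruent to $1$, $p$ or $2p-1$ modulo $2p$.
Accordingly, we start from the one-term sequence $(0)$, from a full block,
or from a reduced block together with a full block.
By Lemma \ref{lem:blocks}, each of them satisfies the hypothesis of Lemma \ref{lem:extension}.
Adding pairs of full blocks, we obtain a $\frac d2$-complete sequence of length $d+1$.
It contains the trivial character, which we take as $\chi_0$.
Proposition \ref{prop:lift} gives $\Theta=(\theta_1,\ldots,\theta_d)$ and $\ell=\theta_0$
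with the required injectivity. The surjectivity follows from it by (A3).
\end{proof}

\section{Lower bounds for the $g$-numbers}\label{sec:bounds}
We keep the notations of \S\ref{sec:notations}, with $G=\mathbb{Z}/p$ and $\widehat G=\F_p$.

\subsection{Weights of the cokernel}
The next lemma is the count of characters used by Stanley \cite{Stanley87} and Adin \cite{Adin}.
Let $\zeta=e^{2\pi\sqrt{-1}/p}$.

\begin{lemma}\label{lem:count}
Assume that $i\geq1$, that $(\chi_0,\ldots,\chi_d)$ is $i$-complete, and that
$$
q(t)=\sum_jq_jt^j:=\prod_{r=0}^d(1-\zeta^{\chi_r}t)
$$
has integer coefficients. Then $g_i\geq q_i$ and $g_i\geq-(p-1)q_i$.
\end{lemma}
\begin{proof}
We record the dimensions of the weight spaces in the group ring
$\mathbb{Q}[\widehat G]=\mathbb{Q}[z]/(z^p-1)$, the weight $\chi$ corresponding to $z^\chi$.
Let $\varepsilon=\frac1p(1+z+\cdots+z^{p-1})$.
The group permutes freely the nonzero monomials of positive degree in $K[\Delta]$.
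Hence the weighted Hilbert series of $K[\Delta]$ is
$$
H(t)=(1-\varepsilon)+\varepsilon\,\frac{h(t)}{(1-t)^d}~.
$$
By (A1), that of $A$ is $H(t)\prod_{r=1}^d(1-z^{\chi_r}t)$.
By Theorem \ref{thm:Lefschetz}, the weighted dimension of $A^i/\theta_0A^{i-1}$ is therefore
the coefficient of $t^i$ in $H(t)\prod_{r=0}^d(1-z^{\chi_r}t)$.

We have $\varepsilon z=\varepsilon$, and $z\mapsto\zeta$ identifies
$(1-\varepsilon)\mathbb{Q}[\widehat G]$ with $\mathbb{Q}(\zeta)$. Since $q(t)\in\mathbb{Z}[t]$, it follows that
$$
H(t)\prod_{r=0}^d(1-z^{\chi_r}t)=(1-\varepsilon)\,q(t)+\varepsilon\,(1-t)h(t)~.
$$
So in $A^i/\theta_0A^{i-1}$, each nontrivial weight has multiplicity $(g_i-q_i)/p$,
and the trivial weight has multiplicity $(g_i+(p-1)q_i)/p$. Both numbers are nonnegative.
\end{proof}

\subsection{Proofs of the inequalities}

\begin{proof}[Proof of Theorem \ref{thm:Adin}]
For the sequence in Lemma \ref{lem:Adin-sequence}, we have
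$q(t)=(1-t)(1+t+\cdots+t^{p-1})^m$.
The first inequality of Lemma \ref{lem:count} is then \eqref{eq:Adin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We take $2e$ full blocks and $d+1-2ep\geq1$ further terms equal to $0$.
Lemma \ref{lem:extension}, applied $e$ times starting from the sequence $(0)$,
shows that this sequence is $ep$-complete, hence $i$-complete.
Here $q(t)=(1-t^p)^{2e}(1-t)^{d+1-2ep}$. As $p$ is odd,
$$
q(-t)=(1+t^p)^{2e}(1+t)^{d+1-2ep}~.
$$
Lemma \ref{lem:count} gives $g_i\geq|q_i|=[t^i]\,q(-t)$.
\end{proof}

\subsection{Remarks on the remaining cases}\label{sec:remarks}

\begin{remark}[on the range of degrees]
Lemma \ref{lem:Adin-sequence} cannot be improved. Let all the prescribed sums be $1$.
The sequence has $m$ terms equal to $1$, and their only possible partner is the single term $0$.
So at least $m-1$ terms stay unpaired, and the number of pairs is at most
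$\lfloor(d+2-m)/2\rfloor=\frac d2-\lceil\frac m2\rceil+1$.
\end{remark}

\begin{remark}[on properness]
Theorem \ref{thm:Lefschetz} fails for some free actions which are not proper.
Let $\Delta$ be the join of the boundaries of $m\geq6$ triangles, each rotated by $\mathbb{Z}/3$.
Take the sequence of Lemma \ref{lem:Adin-sequence} with $\chi_0$ trivial. It is $4$-complete.
The forms $\theta_1,\ldots,\theta_d$ span all the $\xi_{\chi,o}$ with $\chi$ nontrivial,
so $A\cong K[y_1,\ldots,y_m]/(y_1^3,\ldots,y_m^3)$.
In characteristic $2$ the fourth power of every linear form in $A$ is zero.
Hence $\theta_0:A^{i-1}\to A^i$ has a nonzero kernel for some $i\leq4$.

This sphere attains equality in \eqref{eq:Adin}.
We do not claim that \eqref{eq:Adin} is sharp among proper actions.
\end{remark}

Neither remark contradicts \eqref{eq:Adin} itself.
We do not know whether it holds for all free actions on homology spheres and all $i\leq d/2$.

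\end{document}
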